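\documentclass[11pt,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OS}{\mathcal O_S}
\newcommand{\B}{\boldsymbol{\beta}}
\newcommand{\Dig}{\mathrm{Dig}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Counting rationals with periodic alternate base expansions]
{Counting rational numbers with periodic alternate base expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

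\begin{document}

\begin{abstract}
Let $\B=(\beta_0,\ldots,\beta_{p-1})$ be an alternate base with product $\beta$. It is known that if every rational number in $[0,1)$ has an ultimately periodic $\B$-expansion, then $\beta$ is a Pisot or a Salem number and all $\beta_i$ lie in $\Q(\beta)$. We obtain this conclusion as soon as $q^{1-o(1)}$ of the fractions $a/q$ have such an expansion, for some sequence of denominators $q$ tending to infinity. When $\beta$ has no Galois conjugate of modulus $1$, we prove a much stronger dichotomy. Either $\beta$ is a Pisot number and all $\beta_i$ lie in $\Q(\beta)$, or the rationals with an ultimately periodic expansion are rare in three senses: only $O(Q^{1+\varepsilon})$ of them have denominator at most $Q$, their denominators form a set of density zero, and only finitely many of them have the form $a/b^n$, for any given $b$ coprime to the extreme coefficients of the minimal polynomial of $\beta$. In both counting results the exponent $1$ is optimal. The results are new already for R\'enyi's real bases.
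\end{abstract}

\maketitle

\section{Introduction}

With every real number $\beta>1$, R\'enyi~\cite{Renyi} associated a numeration system whose digits are produced by the map $x\mapsto\beta x-\lfloor\beta x\rfloor$. In an integer base, the ultimately periodic expansions are those of the rational numbers. Bertrand~\cite{Bertrand} and Schmidt~\cite{Schmidt1980} showed that if $\beta$ is a \emph{Pisot number}, i.e., an algebraic integer greater than $1$ whose other Galois conjugates lie in the open unit disc, then they are those of the elements of $\Q(\beta)$. Conversely, Schmidt proved that if all rationals in $[0,1)$ have ultimately periodic expansions, then $\beta$ is a Pisot number or a \emph{Salem number}. For the latter, the other conjugates lie in the closed unit disc and at least one lies on its boundary. For all remaining algebraic integers, he showed that the rationals with an ultimately periodic expansion are nowhere dense. A nowhere dense set may still contain a positive proportion of the rationals. In this paper we ask how many rationals can have an ultimately periodic expansion.

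We work with the alternate bases of~\cite{CC}. An \emph{alternate base} is a tuple $\B=(\beta_0,\ldots,\beta_{p-1})$ of real numbers greater than $1$, with indices read modulo $p$. Its \emph{product} is $\beta=\beta_0\cdots\beta_{p-1}$. The \emph{$\B$-expansion} of $x\in[0,1)$ is the sequence $(\varepsilon_n)_{n\in\N}$ given by
\[
	r_0=x,\qquad \varepsilon_n=\lfloor\beta_nr_n\rfloor,\qquad r_{n+1}=\beta_nr_n-\varepsilon_n.
\]
We write $\Per(\B)$ for the set of $x\in[0,1)$ for which this sequence is ultimately periodic. We say that $\B$ is \emph{of Pisot type} (resp.\ \emph{of Salem type}) if $\beta$ is a Pisot (resp.\ Salem) number and $\beta_0,\ldots,\beta_{p-1}\in\Q(\beta)$.

Charlier, Cisternino and Kreczman~\cite[Theorem 1]{CCK} proved that $\Per(\B)=\Q(\beta)\cap[0,1)$ for every base of Pisot type, and that $\B$ is of Pisot or Salem type if all rationals in $[0,1)$ have ultimately periodic expansions in each of the $p$ cyclic shifts of $\B$. They also extended Schmidt's result on nowhere density. Mas\'akov\'a and Pelantov\'a~\cite{MP} then removed the shifts from the hypothesis. Their proof only requires $\Per(\B)$ to contain all rationals of some interval $[0,c)$. To our knowledge, this is the weakest hypothesis treated so far.

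We replace such hypotheses by counting conditions. The \emph{denominator} of a rational number always refers to its reduced form. We set
\begin{align*}
	n_{\B}(q)&=\#\{a\in\{0,\ldots,q-1\} : a/q\in\Per(\B)\},\\
	N_{\B}(Q)&=\#\{x\in\Per(\B)\cap\Q : x\text{ has denominator at most }Q\}.
\end{align*}
Our first result makes no assumption on the conjugates of $\beta$.

\begin{theorem}
\label{Thm:all}
Let $\B$ be an alternate base that is neither of Pisot type nor of Salem type. Then there exists $\delta>0$ such that $n_{\B}(q)=O(q^{1-\delta})$. If its product is transcendental, then $\Per(\B)\cap\Q$ is finite.
\end{theorem}

Thus $\B$ is of Pisot or Salem type whenever $\Per(\B)$ contains a positive proportion of the rationals, or of the dyadic rationals, in some subinterval of $[0,1)$.

Our main result goes much further when $\beta$ has no Galois conjugate of modulus $1$. This covers all transcendental numbers, and all algebraic numbers that are not conjugate to their inverse. For algebraic $\beta$, let $\Delta$ be the absolute value of the product of the leading and constant coefficients of its primitive minimal polynomial in $\Z[X]$. For transcendental $\beta$, let $\Delta=1$.

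\begin{theorem}
\label{Thm:main}
Let $\B$ be an alternate base whose product $\beta$ has no Galois conjugate of modulus $1$, and let $b\ge2$ be an integer coprime to $\Delta$. The following assertions are equivalent.
\begin{enumerate}
\item The base $\B$ is of Pisot type. \label{it:pisot}
\item $\Per(\B)=\Q(\beta)\cap[0,1)$. \label{it:field}
\item $\displaystyle\limsup_{Q\to\infty}\frac{\log N_{\B}(Q)}{\log Q}>1$. \label{it:count}
\item The denominators of the elements of $\Per(\B)\cap\Q$ form a set of positive upper density. \label{it:density}
\item $\Per(\B)$ contains infinitely many numbers $a/b^n$ with $a,n\in\N$. \label{it:badic}
\end{enumerate}
\end{theorem}

The number of rationals in $[0,1)$ with denominator at most $Q$ has order $Q^2$. By item~\eqref{it:count}, if slightly more than the square root of this number have an ultimately periodic expansion for arbitrarily large $Q$, then all rationals do. Item~\eqref{it:density} requires only one fraction per denominator, and item~\eqref{it:badic} allows arbitrarily sparse sets of fractions. Both theorems are sharp in the following sense.

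\begin{proposition}
\label{Pro:sharp}
Already for $p=1$, the number $\delta$ in Theorem~\ref{Thm:all} cannot be chosen independently of the base, the constant $1$ in item~\eqref{it:count} of Theorem~\ref{Thm:main} cannot be lowered, and the condition $\gcd(b,\Delta)=1$ cannot be dropped.
\end{proposition}

The proof of Theorem~\ref{Thm:all} makes quantitative the comparison between an expansion and its Galois conjugates used in~\cite{Schmidt1980,CCK,MP}. For Theorem~\ref{Thm:main}, we let $\beta$ act on a compact group, as is done in the theory of arithmetic codings~\cite{Schmidt2000}. Unless $\B$ is of Pisot type, the orbits coming from $\Per(\B)\cap\Q$ all stay in one proper closed subset of this group, and we show that few rational orbits can do so. For item~\eqref{it:count}, we combine a bound on Fourier coefficients with the divisor bound. This idea was used for rationals near missing-digit sets by Yu~\cite{Yu} and by Chow, Varj\'u and Yu~\cite{CVY}. Here we apply it to a product of lacunary averages, which is what makes the exponent independent of the base. For item~\eqref{it:density}, we apply an estimate of Bourgain~\cite{Bourgain} to a split prime factor of the denominator, following a strategy of Kurlberg, Ostafe, Rudnick and Shparlinski~\cite{KORS}. Item~\eqref{it:badic} is modelled on the finiteness theorems for rationals in sets invariant under multiplication by an integer~\cite{Schleischitz,LLW}.

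Section~\ref{Sec:prepa} studies the cylinders of an alternate base and the behavior of additive maps on $\Per(\B)$. Theorems~\ref{Thm:all} and~\ref{Thm:main} are proved in Sections~\ref{Sec:all} and~\ref{Sec:main}. In Section~\ref{Sec:real}, we specialize to real bases and prove Proposition~\ref{Pro:sharp}. Section~\ref{Sec:open} describes what remains open. In particular, we do not decide Schmidt's conjecture on Salem numbers.

\section{Preparatory results}
\label{Sec:prepa}

Let $\B$ be an alternate base with product $\beta$. We set $K=\Q(\beta)$ and we fix a $K$-linear map $\pi\colon\R\to K$ such that $\pi(1)=1$. Implied constants may depend on $\B$.

Let $T\colon[0,1)\to[0,1)$ send $x$ to the remainder $r_p$. Then $Tx=\beta x-\eta(x)$, where $\eta(x)=\sum_{i=0}^{p-1}\varepsilon_i\beta_{i+1}\cdots\beta_{p-1}$ ranges over a finite set $\Dig(\B)$. Hence
\begin{equation}
\label{Eq:iterate}
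	T^nx=\beta^nx-\sum_{m=0}^{n-1}\eta(T^mx)\beta^{n-1-m}.
\end{equation}
A point belongs to $\Per(\B)$ if and only if its orbit under $T$ is finite~\cite[Proposition 4]{CCK}. We let $\Fin(\B)\subseteq\Per(\B)$ be the set of points whose expansion ends with $0^\omega$. For every $i\in\N$, it contains $1/(\beta_0\cdots\beta_i)$, whose expansion is $0^i10^\omega$.

\subsection{Cylinders}

A finite word $w$ is \emph{admissible} if it is a prefix of some $\B$-expansion. Its \emph{cylinder} $I(w)$ is the set of points whose expansion begins with $w$, and the \emph{order} of this cylinder is the length $k$ of $w$. By induction on $k$, the set $I(w)$ is a half-open interval, which $x\mapsto r_k$ maps affinely, with slope $\beta_0\cdots\beta_{k-1}$, onto an interval $[0,t(w))$ with $0<t(w)\le1$. More precisely, $t=1$ for the empty word, and for a digit $a\in\N$,
\begin{equation}
\label{Eq:t}
	wa\text{ is admissible}\iff a<\beta_kt(w),
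	\qquad\text{and then}\quad t(wa)=\min\{1,\beta_kt(w)-a\}.
\end{equation}
An admissible word $w$ is \emph{full} if $t(w)=1$.

\begin{lemma}
\label{Lem:cyl}
\leavevmode
\begin{enumerate}
\item If $wa$ is admissible but not full, then $a$ is the largest digit that can follow $w$. \label{cyl:last}
\item If $u,u'$ are full and their lengths are congruent modulo $p$, then for every word $v$, the word $uv$ is admissible (resp.\ full) if and only if $u'v$ is. \label{cyl:concat}
\item If $w$ is admissible, then $w0^k$ is full for all large $k$. If $w$ is full, this holds for all $k$. \label{cyl:zero}
\item There are $O(\beta^n)$ cylinders of order $np$. \label{cyl:count}
\end{enumerate}
\end{lemma}

\begin{proof}
The first three items follow from~\eqref{Eq:t}. The last one is obtained by R\'enyi's argument. Let $c_k$ be the number of admissible words of length $k$. At most $c_{k-1}$ of them are not full, by the first item. At most $\beta_0\cdots\beta_{k-1}$ of them are full, since the corresponding cylinders are disjoint and have length $1/(\beta_0\cdots\beta_{k-1})$. Hence $c_{np}\le1+p(\beta+\cdots+\beta^n)$.
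\end{proof}

\subsection{Additive maps on periodic points}

\begin{lemma}
\label{Lem:add}
Let $F$ be a field with an absolute value, let $\gamma\in F$ with $|\gamma|\ne1$, and let $\varphi\colon\R\to F$ be an additive map such that $\varphi(\beta x)=\gamma\varphi(x)$ for all $x\in\R$. There is a constant $C$ with the following properties.
\begin{enumerate}
\item If $T^mz=z$ for some $m\ge1$, then $|\varphi(z)|\le C$.
\item If $|\gamma|>1$ and $x,x'\in\Per(\B)$ lie in the same cylinder of order $np$, then
\[
	|\varphi(x)-\varphi(x')|\le 2C|\gamma|^{-n}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_0$ be the maximum of $|\varphi|$ on $\Dig(\B)$ and set $C=C_0/\bigl||\gamma|-1\bigr|$. Let $\mu$ be the maximum of $|\varphi|$ on a finite orbit of $T$. We have $\varphi(Tx)=\gamma\varphi(x)-\varphi(\eta(x))$. If $|\gamma|>1$, this gives $|\gamma|\mu\le\mu+C_0$. If $|\gamma|<1$ and the orbit is a cycle, it gives $\mu\le|\gamma|\mu+C_0$. In both cases $\mu\le C$. This proves the first item. It also proves the second one, because $\beta^n(x-x')=T^nx-T^nx'$ by~\eqref{Eq:iterate}.
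\end{proof}

\subsection{Periodic points satisfying an affine relation}

The next proposition is used in the proofs of both theorems.

\begin{proposition}
\label{Pro:affine}
Let $\gamma\in\CC$ with $|\gamma|>1$, and let $\varphi\colon\R\to\CC$ be an additive map such that $\varphi(\beta x)=\gamma\varphi(x)$ for all $x\in\R$. Suppose that $x_1\varphi(x_2)\ne x_2\varphi(x_1)$ for some $x_1,x_2\in\Fin(\B)$. Then there exists $\theta\in[1,\beta)$ such that for all $c,c'\in\CC$, the set
\[
	E(c,c')=\{x\in\Per(\B) : \varphi(x)=cx+c'\}
\]
meets $O(\theta^n)$ cylinders of order $np$.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the family of all sets $E(c,c')$, and let $W(n)$ be the largest number of cylinders of order $np$ met by a member of $\mathcal E$. On a cylinder $I$ of order $np$ with left endpoint $a$, we have $x=a+\beta^{-n}T^nx$. Therefore
\begin{equation}
\label{Eq:stable}
	T^n\bigl(E(c,c')\cap I\bigr)\subseteq E\bigl(c\gamma^n\beta^{-n},\,\gamma^n(ca+c'-\varphi(a))\bigr).
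\end{equation}
It follows that $W(n+n')\le W(n)W(n')$. So it suffices to find one $n\ge1$ with $W(n)<\beta^n$.

Set $x_0=0$. The three vectors $(1,x_j,\varphi(x_j))$ are linearly independent. For an integer $L$, let $U_j$ be the prefix of length $Lp$ of the expansion of $x_j$. By Lemmas~\ref{Lem:cyl} and~\ref{Lem:add}, we may fix $L$ so large that $U_0,U_1,U_2$ are full and that the three vectors remain independent when each $x_j$ is replaced by any point of $I(U_j)\cap\Per(\B)$. Then every member of $\mathcal E$ is disjoint from at least one of the cylinders $I(U_j)$.

Let $E\in\mathcal E$. Consider the pairs $(w,u)$ where $w$ is a word of length $np$ whose cylinder meets $E$, and $u$ is a non-empty full prefix of $w$. Write $w=uv$ and let $i\in\{0,\ldots,p-1\}$ be such that $p$ divides $|u|+i$. By~\eqref{Eq:stable} applied to $I(u0^i)$, we can choose $j$ such that $I(u0^iU_j)$ is disjoint from $E$. By Lemma~\ref{Lem:cyl}, the word
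\[
	w'=u\,0^i\,U_j\,0^{p-i}\,v
\]
is admissible. Its length is $(n+L+1)p$. The longest prefix of $w'$ whose cylinder meets $E$ has length at least $|u|$ and less than $|u|+(L+1)p$. Since $w'$ and $|u|$ determine $(w,u)$, each word $w'$ comes from at most $(L+1)p$ pairs. Hence there are at most $C'\beta^n$ pairs, where $C'$ does not depend on $E$ or $n$.

Fix an integer $k>2C'$. At most $\beta^n/2$ of the words $w$ above have more than $k$ non-empty full prefixes. By item~\eqref{cyl:last} of Lemma~\ref{Lem:cyl}, an admissible word of given length is determined by the lengths and the last digits of its non-empty full prefixes. So only $O(n^k)$ words have at most $k$ of them. We get $W(n)\le\beta^n/2+O(n^k)$, which is less than $\beta^n$ for large $n$.
\end{proof}

\begin{lemma}
\label{Lem:lambda}
If some $\beta_i$ does not belong to $K$, then there is a $K$-linear map $\lambda\colon\R\to K$ with $\lambda(1)=0$ such that Proposition~\ref{Pro:affine} applies to $\varphi=\lambda$ and $\gamma=\beta$.
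\end{lemma}

\begin{proof}
One of the numbers $1/(\beta_0\cdots\beta_i)$ lies outside $K$. Call it $x_2$, choose $\lambda$ with $\lambda(1)=0$ and $\lambda(x_2)=1$, and take $x_1=1/\beta$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:all}}
\label{Sec:all}

\begin{proof}[Proof of Theorem~\ref{Thm:all}]
First, suppose that $\beta$ is transcendental. Endow $K$ with the absolute value given by $|R(\beta)|=2^{\deg R}$ for non-zero $R\in\Q(X)$. Distinct rationals are at distance $1$ for this absolute value. By Lemma~\ref{Lem:add} applied to $\pi$, there is an $n$ such that each cylinder of order $np$ contains at most one element of $\Per(\B)\cap\Q$. This set is therefore finite.

Second, suppose that $\beta$ is algebraic but is not an algebraic integer. Then for some prime $\ell$, the $\ell$-adic absolute value has an extension $|\cdot|_v$ to $K$ with $|\beta|_v>1$. Let $x=a/q$ and $x'=a'/q$ be distinct points of $\Per(\B)$ in the same cylinder of order $np$. Since $|k|\,|k|_\ell\ge1$ for every non-zero integer $k$, Lemma~\ref{Lem:add} applied to $\pi$ gives
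\[
	\frac1q\le|x-x'|\,|x-x'|_\ell\le2C(\beta|\beta|_v)^{-n}.
\]
Take the least $n$ for which the right-hand side is smaller than $1/q$. Then $n_{\B}(q)$ is at most the number of cylinders of order $np$, which is
\[
	O(\beta^n)=O\bigl(q^{\log\beta/\log(\beta|\beta|_v)}\bigr).
\]

Finally, suppose that $\beta$ is an algebraic integer. Then either some $\beta_i$ lies outside $K$, or $\beta$ has a conjugate $\gamma\ne\beta$ with $|\gamma|>1$. In the former case, let $\varphi$ be the map of Lemma~\ref{Lem:lambda}. In the latter case, let $\varphi=\psi\circ\pi$, where $\psi\colon K\to\CC$ is the embedding with $\psi(\beta)=\gamma$; then Proposition~\ref{Pro:affine} applies with $x_1=\beta^{-1}$ and $x_2=\beta^{-2}$. In both cases $\varphi$ is $\Q$-linear, so $\Per(\B)\cap\Q\subseteq E(\varphi(1),0)$. For $n=\lceil\log q/\log\beta\rceil$, a cylinder of order $np$ contains at most one fraction $a/q$. Hence $n_{\B}(q)=O(\theta^n)=O(q^{\log\theta/\log\beta})$ with $\theta<\beta$.
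\end{proof}

\section{Proof of Theorem~\ref{Thm:main}}
\label{Sec:main}

In Subsections~\ref{Sub:test} to~\ref{Sub:badic}, we make the following assumption. Its last part will be removed at the end of the section.
\begin{itemize}
\item[$(*)$] The base $\B$ is not of Pisot type, its product $\beta$ is algebraic with no conjugate of modulus $1$, and the subgroup $\Gamma$ of $\CC^*$ generated by the conjugates of $\beta$ is torsion-free.
\end{itemize}
Let $\sigma_1,\ldots,\sigma_d$ be the complex embeddings of $K$, let $\gamma_i=\sigma_i(\beta)$, and let $\Tr$ be the trace from $K$ to $\Q$. By $(*)$, none of the numbers $\gamma_i$ and $\gamma_i/\gamma_j$ with $i\ne j$ is a root of unity.

\subsection{A trigonometric polynomial that detects periodicity}
\label{Sub:test}

For each place $v$ of $K$, we normalize $|\cdot|_v$ so that it extends one of the usual absolute values of $\Q$. Let $S_+$ and $S_-$ be the sets of places where $|\beta|_v>1$ and $|\beta|_v<1$ respectively. The finite set $S=S_+\cup S_-$ contains all archimedean places, and a prime lies below a place of $S$ if and only if it divides $\Delta$. The number $\beta$ is a unit of the ring $\OS$ of $S$-integers of $K$. For $q\ge1$, we let $m(q)$ be its multiplicative order in the finite ring $\OS/q\OS$.

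We recall some standard facts from~\cite{Tate}. The ring $\OS$ is a discrete subgroup of $K_S=\prod_{v\in S}K_v$, and the quotient $X=K_S/\OS$ is compact. Write $e(t)=\exp(2i\pi t)$, and let $\{\cdot\}_\ell$ denote the $\ell$-adic fractional part. Set $\psi_v(y)=e(-\Tr_{K_v/\R}y)$ if $v$ is archimedean, and $\psi_v(y)=e(\{\Tr_{K_v/\Q_\ell}y\}_\ell)$ if $v$ lies above $\ell$. Then $\prod_v\psi_v(y)=1$ for all $y\in K$. The characters of $X$ are the maps
\[
	\chi_h(y)=\prod_{v\in S}\psi_v(-hy_v),\qquad h\in\mathfrak D,
\]
where $\mathfrak D\subseteq K$ is the $\OS$-module generated by the inverse different of $K$. Only $\chi_0$ is trivial.

We view $K$ inside $K_S$ diagonally. For $y\in K$ we have $\chi_h(y)=\prod_{v\notin S}\psi_v(hy)$. Moreover, $\Tr h\in\Z[1/\Delta]$ for $h\in\mathfrak D$. Hence, for $a\in\Z$ and $q$ coprime to $\Delta$,
\begin{equation}
\label{Eq:char}
	\chi_h(a/q)=\prod_{\ell\mid q}e\bigl(\{a\Tr(h)/q\}_\ell\bigr)=e_q(a\Tr h),
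\end{equation}
where $e_q(t)=e(t'/q)$ for any integer $t'$ congruent to $t$ modulo $q\Z[1/\Delta]$.

\begin{proposition}
\label{Pro:test}
There exist a finite set $H\subseteq\mathfrak D\setminus\{0\}$ and complex numbers $(c_h)_{h\in H}$ such that the functions
\[
	f_s=\sum_{h\in H}c_h\chi_{h\beta^s},\qquad s\in\N,
\]
are real-valued and satisfy $f_s(x)\ge1$ for all $x\in\Per(\B)\cap\Q$.
\end{proposition}

\begin{proof}
Let $P$ be the union of the cycles of $T$ that are reached from points of $\Per(\B)\cap\Q$. Choose an integer $D\ge1$ such that $D\pi(\Dig(\B))\subseteq\OS$, and let $Z$ be the closure of $D\pi(P)$ in $K_S$. Lemma~\ref{Lem:add}, applied to $D\pi$ at each place of $S$, shows that $Z$ is compact.

We claim that $Z$ has Haar measure zero. Let $w_n$ be the number of cylinders of order $np$ that meet $P$. By Lemma~\ref{Lem:add}, there is a constant $C$ such that $Z$ is covered by $w_n$ translates of the closed set
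\[
	\{y\in K_S : |y_v|_v\le C|\beta|_v^{-n}\text{ for }v\in S_+,\ |y_v|_v\le C\text{ for }v\in S_-\}.
\]
So the measure of $Z$ is $O(w_nM^{-n})$, where $M=\prod_{v\in S_+}|\beta|_v^{[K_v:\Q_v]}$. If $\beta$ is not a Pisot number, then $S_+$ contains a place other than the one given by the inclusion $K\subseteq\R$. Then $M>\beta$, and the claim follows from $w_n=O(\beta^n)$.

If $\beta$ is a Pisot number, then $M=\beta$ and some $\beta_i$ lies outside $K$. Let $\lambda$ be as in Lemma~\ref{Lem:lambda}. Since $\lambda$ vanishes on $\Q$, equation~\eqref{Eq:iterate} shows that $\lambda(P)$ lies in the $\Z[\beta]$-module generated by $\lambda(\Dig(\B))$, and thus in a fractional ideal of $K$. By Lemma~\ref{Lem:add}, it is bounded at every archimedean place. So $\lambda(P)$ is finite, and $P$ is covered by finitely many sets $E(0,c')$. Proposition~\ref{Pro:affine} gives $w_n=O(\theta^n)$ with $\theta<\beta$, and the claim follows again.

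The image $Y$ of $Z$ in $X$ is therefore a proper closed subset. Let $x\in\Per(\B)\cap\Q$ have denominator $q$ and let $s\in\N$. Take $n\equiv s\pmod{m(q)}$ so large that $T^nx\in P$. By~\eqref{Eq:iterate},
\[
	D\beta^sx\equiv D\beta^nx\equiv D\pi(T^nx)\pmod{\OS}.
\]
Hence the class of $D\beta^sx$ belongs to $Y$.

Since $Y$ is proper and closed, there is a continuous real function on $X$ with mean $0$ that equals $2$ on $Y$. Approximate it uniformly within $1/2$ by a real trigonometric polynomial, and remove the constant term of the latter, whose modulus is at most $1/2$. We obtain a real trigonometric polynomial $f$ without constant term such that $f\ge1$ on $Y$. The functions $f_s(y)=f(D\beta^sy)$ have the required form.
\end{proof}

We fix such functions $f_s$ and set $A=\sum_{h\in H}|c_h|$. Note that $A\ge f_0(0)\ge1$.

\subsection{Rationals of bounded denominator}

Let $H'$ be the set of non-zero elements of $H\cup(-H)\cup(H-H)$.

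\begin{lemma}
\label{Lem:lacunary}
There are positive integers $s_1<s_2<\cdots$ with $s_j=O(j)$ such that
\[
	\Tr\Bigl(\sum_{j=1}^ng_j\beta^{s_j}\Bigr)\ne0
\]
for all $n\ge1$ and all $g_1,\ldots,g_n\in H'\cup\{0\}$ that are not all zero.
\end{lemma}

\begin{proof}
Let $\rho=\max_i|\gamma_i|>1$. For $g\in H'$, we have $\rho^{-s}\Tr(g\beta^s)=u_g(s)+o(1)$ as $s\to\infty$, where
\[
	u_g(s)=\sum_{|\gamma_i|=\rho}\sigma_i(g)(\gamma_i/\rho)^s.
\]
Expand $\prod_{g\in H'}u_g(s)$ as $\sum_{k=1}^Ja_k\omega_k^s$, with distinct $\omega_k$ of modulus $1$. The $a_k$ are the coefficients of the product of the non-zero elements $\sum_{|\gamma_i|=\rho}\sigma_i(g)[\gamma_i]$ of the group algebra $\CC[\Gamma]$. Since $\Gamma$ is free abelian, this algebra is an integral domain. So the $a_k$ are not all zero.

The Vandermonde matrix of $\omega_1,\ldots,\omega_J$ is invertible, and the norm of the vector $(a_k\omega_k^s)_k$ does not depend on $s$. Thus, among any $J$ consecutive integers, there is an $s$ at which $|\prod_gu_g(s)|$ exceeds a fixed positive constant. As each $u_g$ is bounded, there are $c,C>0$ such that any $J$ consecutive large integers include an $s$ with
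\[
	c\rho^s\le|\Tr(g\beta^s)|\le C\rho^s\qquad\text{for all }g\in H'.
\]
Take an integer $J'\ge1$ with $C/(\rho^{J'}-1)<c$, and choose the $s_j$ among these $s$ so that $J'\le s_{j+1}-s_j\le J'+J$. In the sum $\sum_j\Tr(g_j\beta^{s_j})$, the last term with $g_j\ne0$ is then larger in modulus than all the others together.
\end{proof}

\begin{proposition}
\label{Pro:count}
For every $\varepsilon>0$, we have $N_{\B}(Q)=O_\varepsilon(Q^{1+\varepsilon})$.
\end{proposition}

\begin{proof}
Fix an integer $G\ge2$ with $A^2\le G^\varepsilon$. For $Q\ge2$, let $k=\lceil\log Q/\log G\rceil$. Then $G^k\ge Q$ and $A^{2k}\le A^2Q^\varepsilon$. The function
\[
	F=\prod_{i=0}^{k-1}\biggl|\frac1G\sum_{j=iG+1}^{(i+1)G}f_{s_j}\biggr|^2
\]
is non-negative, and it is at least $1$ on $\Per(\B)\cap\Q$. Hence
\begin{equation}
\label{Eq:majorant}
	N_{\B}(Q)\le\sum_{q\le Q}\sum_{a=0}^{q-1}F(a/q).
\end{equation}
Expand $F$ as a sum of terms $c\chi_g$. There is one term for each choice, for every $i$, of $h_i,h_i'\in H$ and $j_i,j_i'\in\{iG+1,\ldots,(i+1)G\}$, namely
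\[
	c=G^{-2k}\prod_{i=0}^{k-1}c_{h_i}\overline{c_{h_i'}},
	\qquad
	g=\sum_{i=0}^{k-1}\bigl(h_i\beta^{s_{j_i}}-h_i'\beta^{s_{j_i'}}\bigr).
\]
The sum of all $|c|$ is $A^{2k}$. Call a term \emph{diagonal} if $(h_i,j_i)=(h_i',j_i')$ for all $i$. The sum of $|c|$ over the diagonal terms is at most $A^{2k}G^{-k}$. So these terms contribute at most $Q^2A^{2k}G^{-k}\le A^{2k}Q$ to~\eqref{Eq:majorant}.

Consider a non-diagonal term. By Lemma~\ref{Lem:lacunary}, we have $\Tr g\ne0$. Let $D_0$ be a positive integer such that $D_0\beta$ and all $D_0h$ with $h\in H$ are algebraic integers. Then $n_g=D_0^{1+s_{kG}}\,|\Tr g|$ is a positive integer, and
\[
	n_g\le\exp(O(kG))\le Q^{O_\varepsilon(1)}.
\]
By the divisor bound, $n_g$ has $O_\varepsilon(Q^\varepsilon)$ divisors. The sum $\sum_{a=0}^{q-1}\chi_g(a/q)$ equals $q$ if $\chi_g(1/q)=1$, and $0$ otherwise. Write $q=q_0q_1$, where $q_1$ is coprime to $\Delta$ and every prime factor of $q_0$ divides $\Delta$. If $\chi_g(1/q)=1$, then $\chi_g(1/q_1)=1$, so $q_1$ divides $n_g$ by~\eqref{Eq:char}. There are $O_\varepsilon(Q^\varepsilon)$ possible values of $q_0\le Q$. Thus
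\[
	\sum_{q\le Q}\sum_{a=0}^{q-1}\chi_g(a/q)=O_\varepsilon(Q^{1+2\varepsilon}).
\]
Altogether, $N_{\B}(Q)=O_\varepsilon(A^{2k}Q^{1+2\varepsilon})=O_\varepsilon(Q^{1+3\varepsilon})$. Since $\varepsilon$ is arbitrary, we are done.
\end{proof}

\subsection{Typical denominators}

We use the following theorem of Bourgain. It is stated in~\cite[Theorem 1]{Bourgain} for the polynomials $\sum_ia_ix^{k_i}$ such that $\gcd(k_i,\ell-1)$ and $\gcd(k_i-k_j,\ell-1)$ are less than $\ell^{1-\varepsilon}$. The form below is obtained by writing $x=g^t$ and $\theta_i=g^{k_i}$ for a primitive root $g$.

\begin{theorem}[Bourgain]
\label{Thm:Bourgain}
For all $d\ge1$ and $\varepsilon>0$, there exists $\delta>0$ such that the following holds for all large primes $\ell$. If $a_1,\ldots,a_d,\theta_1,\ldots,\theta_d\in\F_\ell^*$, and if all $\theta_i$ and all $\theta_i/\theta_j$ with $i\ne j$ have order greater than $\ell^\varepsilon$, then
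\[
	\biggl|\sum_{t=1}^{\ell-1}e_\ell(a_1\theta_1^t+\cdots+a_d\theta_d^t)\biggr|\le\ell^{1-\delta}.
\]
\end{theorem}

Let $K'=\Q(\gamma_1,\ldots,\gamma_d)$, and choose a prime ideal $\mathfrak l$ of $K'$ above each prime $\ell$. We call $\ell$ \emph{good} if it does not divide $\Delta$, it splits completely in $K'$, the numbers $\sigma_i(h)$ with $h\in H$ are units at $\mathfrak l$, and all $\gamma_i$ and all $\gamma_i/\gamma_j$ with $i\ne j$ have order greater than $\ell^{1/3}$ modulo $\mathfrak l$.

\begin{lemma}
\label{Lem:anatomy}
There exists $c>0$ such that all but $O(Q(\log Q)^{-c})$ integers $q\le Q$ can be written as $q=\ell q'$, where $\ell>\exp(\sqrt{\log Q})$ is a good prime, $\ell\nmid q'$ and $\gcd(m(q'),\ell-1)\le\ell^{1/6}$.
\end{lemma}

\begin{proof}
Let $\alpha$ be one of the numbers $\gamma_i$ or $\gamma_i/\gamma_j$ with $i\ne j$. If $\ell\nmid\Delta$ and $\alpha$ has order $n$ modulo $\mathfrak l$, then $\ell$ divides the numerator of the norm of $\alpha^n-1$. This numerator is non-zero and has size $\exp(O(n))$, so it has $O(n)$ prime factors. Hence only $O(x^{2/3})$ completely split primes $\ell\le x$ are not good. By the prime ideal theorem in $K'$,
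\[
	\sum_{\ell\le x,\ \ell\text{ good}}\frac1\ell=\frac{\log\log x}{[K':\Q]}+O(1).
\]
Let $Q$ be large and let $\mathcal P$ be the set of good primes in $(\exp(\sqrt{\log Q}),Q]$. By the upper bound sieve~\cite[Chapter 3]{MV}, the number of $q\le Q$ with no prime factor in $\mathcal P$ is
\[
	O\Bigl(Q\prod_{\ell\in\mathcal P}(1-1/\ell)\Bigr)=O\bigl(Q(\log Q)^{-1/(2[K':\Q])}\bigr).
\]
The number of $q\le Q$ divisible by the square of a prime of $\mathcal P$ is $O(Q\exp(-\sqrt{\log Q}))$. It remains to count the pairs $(\ell,q')$ with $\ell\in\mathcal P$, $q'\le Q/\ell$ and $\gcd(m(q'),\ell-1)>\ell^{1/6}$.

Set $\nu=d!$. We first show that for all prime powers $n$ and all $x\le Q$,
\begin{equation}
\label{Eq:order}
	\#\{q'\le x : n\mid m(q')\}=O(xn^{-1/\nu}\log\log Q).
\end{equation}
By the Chinese remainder theorem in $\OS$, the order $m(q')$ divides the least common multiple of $(q')^d$ and of the numbers $r^\nu-1$, where $r$ runs through the prime factors of $q'$. At most $xn^{-1/d}$ integers $q'\le x$ satisfy $n\mid(q')^d$. Any other $q'$ counted in~\eqref{Eq:order} has a prime factor $r$ with $r^\nu\equiv1\pmod n$. Such primes exceed $n^{1/\nu}$ and lie in at most $2\nu$ classes modulo $n$. The sum of $1/r$ over those with $r\le2n$ is thus $O(n^{-1/\nu})$. Over those with $2n<r\le Q$, it is $O(n^{-1}\log\log Q)$, by the Brun--Titchmarsh inequality~\cite[Chapter 3]{MV} and partial summation. This proves~\eqref{Eq:order}.

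Now let $\ell\in\mathcal P$ and $y=(\log Q)^{1/4}$. With $\Lambda$ the von Mangoldt function, we have
\[
	\log\gcd(m(q'),\ell-1)=\sum_{n\mid\ell-1,\ n\mid m(q')}\Lambda(n).
\]
The terms with $n\le y$ contribute $O(y)$, which is less than $\frac1{12}\log\ell$ since $\log\ell>y^2$. By~\eqref{Eq:order}, the total contribution of the terms with $n>y$, over all $q'\le Q/\ell$, is
\[
	O\bigl((Q/\ell)\,y^{-1/\nu}(\log\log Q)\log\ell\bigr).
\]
So the greatest common divisor exceeds $\ell^{1/6}$ for only $O((Q/\ell)y^{-1/\nu}\log\log Q)$ values of $q'$. Summing over $\ell\in\mathcal P$, we get $O(Qy^{-1/\nu}(\log\log Q)^2)$ pairs, as required.
\end{proof}

\begin{proposition}
\label{Pro:density}
There exists $c>0$ such that only $O(Q(\log Q)^{-c})$ integers $q\le Q$ are denominators of elements of $\Per(\B)\cap\Q$.
\end{proposition}

\begin{proof}
Let $Q$ be large, let $q=\ell q'$ be as in Lemma~\ref{Lem:anatomy}, and let $x$ have denominator $q$. Write $x=a/\ell+a'/q'$ with $a,a'\in\Z$ and $\ell\nmid a$, and set $m=m(q')$. For $h\in H$ and $t\in\N$, the definition of $m$ and~\eqref{Eq:char} give
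\[
	\chi_{h\beta^{mt}}(x)=\chi_h(a'/q')\,e_\ell\bigl(a\Tr(h\beta^{mt})\bigr)
	=\chi_h(a'/q')\,e_\ell\Bigl(\sum_{i=1}^da_i\theta_i^t\Bigr),
\]
where $a_i,\theta_i\in\F_\ell^*$ are the reductions of $a\sigma_i(h)$ and $\gamma_i^m$ modulo $\mathfrak l$. The orders of $\theta_i$ and of $\theta_i/\theta_j$ for $i\ne j$ exceed $\ell^{1/3}/\gcd(m,\ell-1)\ge\ell^{1/6}$. By Theorem~\ref{Thm:Bourgain},
\[
	\sum_{t=1}^{\ell-1}f_{mt}(x)\le A\ell^{1-\delta}<\ell-1.
\]
So $f_{mt}(x)<1$ for some $t$, and $x\notin\Per(\B)$ by Proposition~\ref{Pro:test}.
\end{proof}

\subsection{Denominators with prescribed prime factors}
\label{Sub:badic}

\begin{proposition}
\label{Pro:badic}
If $b\ge2$ is coprime to $\Delta$, then $\Per(\B)\cap\Z[1/b]$ is finite.
\end{proposition}

\begin{proof}
Let $m=m(b^2)$ and $h\in H$. We show that the mean value of the periodic sequence $t\mapsto\chi_{h\beta^{mt}}(x)$ tends to $0$ as the denominator of $x\in\Z[1/b]$ tends to infinity. The same is then true of $t\mapsto f_{mt}(x)$. By Proposition~\ref{Pro:test}, the denominators in $\Per(\B)\cap\Z[1/b]$ are therefore bounded, which gives the result.

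Let $\ell$ be a prime factor of $b$. Every embedding $\sigma\colon K\to\overline{\Q}_\ell$ satisfies $|\sigma(\beta^m)-1|_\ell\le\ell^{-2}$. Hence
\[
	g_\ell(t)=\sum_\sigma\sigma(h)\exp\bigl(t\log\sigma(\beta^m)\bigr)
\]
is a power series over $\Q_\ell$ that converges on $\Z_\ell$ and equals $\Tr(h\beta^{mt})$ for $t\in\N$. It is not constant, since $h\ne0$ and the numbers $1,\gamma_1^m,\ldots,\gamma_d^m$ are distinct. By Strassman's theorem, $g_\ell'$ has finitely many zeros in $\Z_\ell$. By~\eqref{Eq:char} and the Chinese remainder theorem, the mean value under consideration is
\[
	\prod_{\ell\mid b}J_\ell(x),\qquad\text{where }J_\ell(x)=\int_{\Z_\ell}e\bigl(\{xg_\ell(t)\}_\ell\bigr)\,dt.
\]
Since $|J_\ell(x)|\le1$, it suffices to prove that $J_\ell(x)\to0$ as $|x|_\ell\to\infty$.

Write $|x|_\ell=\ell^n$ and let $j=\lceil2n/3\rceil$. Uniformly for $t,z\in\Z_\ell$, we have
\[
	|g_\ell(t+z)-g_\ell(t)-g_\ell'(t)z|_\ell=O(|z|_\ell^2).
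\]
So for large $n$ and $z\in\ell^j\Z_\ell$, we have $xg_\ell(t+z)\equiv xg_\ell(t)+xg_\ell'(t)z$ modulo $\Z_\ell$. Replace $t$ by $t+z$ in the integral and average over $z\in\ell^j\Z_\ell$. The average vanishes unless $|g_\ell'(t)|_\ell\le\ell^{j-n}$. Hence $|J_\ell(x)|$ is at most the measure of the set of $t$ satisfying this inequality. As $n\to\infty$, this measure tends to that of the zero set of $g_\ell'$, which is $0$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
The implication $\eqref{it:pisot}\Rightarrow\eqref{it:field}$ is~\cite[Theorem 1(2)]{CCK}. Clearly, \eqref{it:field} implies \eqref{it:count}, \eqref{it:density} and~\eqref{it:badic}. It remains to show that these three assertions fail when $\B$ is not of Pisot type. For transcendental $\beta$, this follows from Theorem~\ref{Thm:all}.

Suppose that $\beta$ is algebraic. Let $r$ be the order of the torsion subgroup of the multiplicative group generated by its conjugates. Let $\B'$ be the alternate base of length $rp$ obtained by repeating $\B$ $r$ times. It gives the same expansions as $\B$, so $\Per(\B')=\Per(\B)$. Its product $\beta^r$ has no conjugate of modulus $1$, and the conjugates of $\beta^r$ generate a torsion-free group. The prime factors of $\Delta$ are the same for $\beta$ and $\beta^r$, being the primes above which $\beta$ fails to be a unit at some place.

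Moreover, $\B'$ is not of Pisot type. Otherwise all $\beta_i$, and hence $\beta$, would lie in $\Q(\beta^r)$. Then $\beta$ would be an algebraic integer, and every non-identical embedding of $\Q(\beta)=\Q(\beta^r)$ would send $\beta^r$, and thus $\beta$, into the open unit disc. So $\B$ would be of Pisot type.

Therefore $\B'$ satisfies $(*)$. Propositions~\ref{Pro:count}, \ref{Pro:density} and~\ref{Pro:badic} applied to $\B'$ show that \eqref{it:count}, \eqref{it:density} and~\eqref{it:badic} fail.
\end{proof}

\section{The case of real base expansions}
\label{Sec:real}

For $p=1$, being of Pisot type just means that $\beta$ is a Pisot number. Our proof uses alternate bases even in this case: for $\beta=\sqrt2$, the last step replaces $\beta$ by the base $(\sqrt2,\sqrt2)$, whose product is a Pisot number but whose entries lie outside $\Q$. Since $\Delta=1$ for algebraic units, Theorem~\ref{Thm:main} has the following consequence.

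\begin{corollary}
Let $\beta>1$ be an algebraic unit with no conjugate of modulus $1$. Then $\beta$ is a Pisot number if and only if infinitely many terminating decimals in $[0,1)$ have an ultimately periodic $\beta$-expansion.
\end{corollary}

Real bases also show that our theorems are sharp.

\begin{proof}[Proof of Proposition~\ref{Pro:sharp}]
Let $b\ge3$ be odd and let $\B=(\beta)$ with $\beta=b/2$. This number is not an algebraic integer and has no conjugate of modulus $1$. The cylinders of order $n$ have length at most $\beta^{-n}$, so there are at least $\beta^n$ of them. Their left endpoints $\sum_{k=0}^{n-1}\varepsilon_k(2/b)^{k+1}$ belong to $\Fin(\B)$ and have the form $a/b^n$. Hence
\[
	N_{\B}(b^n)\ge n_{\B}(b^n)\ge\beta^n=(b^n)^{1-\log2/\log b}
\]
for all $n$. The exponent tends to $1$ as $b\to\infty$, which proves the first two claims. Item~\eqref{it:badic} of Theorem~\ref{Thm:main} holds for this $b$ while item~\eqref{it:pisot} fails, which proves the third one.
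\end{proof}

\section{Open questions}
\label{Sec:open}

Our results do not decide whether $\Per(\B)=\Q(\beta)\cap[0,1)$ for bases of Salem type. This was conjectured by Schmidt for $p=1$~\cite{Schmidt1980} and asked in~\cite{CCK} for general $p$. Boyd's heuristic model~\cite{Boyd} casts doubt on it in large degree.

For the other bases whose product has a conjugate of modulus $1$, we only obtain the bound $N_{\B}(Q)=O(Q^{2-\delta})$ that follows from Theorem~\ref{Thm:all}. Lemma~\ref{Lem:add} gives no control at such a conjugate, so the construction of the compact set in Proposition~\ref{Pro:test} breaks down. Does each of the items \eqref{it:count}, \eqref{it:density} and~\eqref{it:badic} of Theorem~\ref{Thm:main} force an arbitrary alternate base to be of Pisot or Salem type?

\end{document}
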